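\documentclass[letterpaper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\row}{\operatorname{row}}

\title{Rank Drop of Face-Splitting Matrix Products without Genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Connelly, Thomas and Vinzant determined when the $k\times 9$ matrix with rows $x_i^\top\otimes y_i^\top$ loses rank for $k=7,8$ semi-generic point pairs in $\PP^2\times\PP^2$. We remove both the genericity hypothesis and the restriction on the ambient space. For any irreducible nondegenerate $X\subset\PP^N$ of dimension $d$ and $3\le k\le N+1$, the linearly dependent $k$-tuples on $X$ form an irreducible variety exactly when $k\ge N+3-d$. For $X=\PP^{m-1}\times\PP^{n-1}$ we list the irreducible components for every $k$, and we find generators of the vanishing ideal whenever the codimension is the expected one. For $\PP^2\times\PP^2$ we describe every rank-deficient configuration of seven or eight pairs.
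\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following question, over $\CC$.

\begin{prob}\label{prob:segre}
Let $m,n\ge2$ and $2\le k\le mn$. For points $(x_i,y_i)\in\PP^{m-1}\times\PP^{n-1}$, let $Z_k$ be the $k\times mn$ matrix with rows $x_1^\top\otimes y_1^\top,\dots,x_k^\top\otimes y_k^\top$. Describe the set $R_k$ of all configurations with $\rank(Z_k)<k$.
\end{prob}

The rows of $Z_k$ are points of a Segre variety, so this is an instance of a broader question.

\begin{prob}\label{prob:general}
Given a variety $X\subset\PP^N$ and $k\le N+1$, describe the set $R_k(X)\subset X^k$ of linearly dependent $k$-tuples.
\end{prob}

The case $m=n=3$ of Problem~\ref{prob:segre} comes from two-view geometry. Connelly, Agarwal, Ergur and Thomas \cite{CAET} solved it for $k\le6$. Connelly, Thomas and Vinzant \cite{CTV} treated $k=7,8,9$, and noted that the question makes sense for any variety. They proved that $Z_8$ drops rank exactly when a quadratic Cremona transformation sends $x_i\mapsto y_i$ \cite[Theorem 3.1]{CTV}, and that $Z_7$ drops rank exactly when an isomorphism of plane cubics does so \cite[Theorem 4.2]{CTV}. They also expressed the second condition by $14$ equations \cite[Theorem 4.11]{CTV}.

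\subsection*{Beyond semi-genericity}
These three theorems assume that the pairs are \emph{semi-generic}: any $k-1$ of them must lie in a certain unspecified Zariski open set. Each can fail without that assumption. The theorems also leave open whether the excluded configurations form further components of $R_k$. In \cite[Remark 4.14]{CTV} it is suspected that two particular families do not. We show that no further component exists, and we describe all the excluded configurations.

\subsection*{Related work}
Tuples that lie on a common hyperplane have been studied by Caminata, Moon and Schaffler \cite{CMS} for Veronese varieties and by Alstad, Duff and Katzman \cite{ADK} for Segre varieties. That is the range $k\ge N+1$. It meets ours only in the square case $k=N+1$, for which see also D'Andrea and Tabera \cite{DT}. Our contribution lies in the range $k\le N$. Ballico \cite{Ballico} classified minimally dependent sets of four or five points on Segre varieties. The link between dependent rank-one tensors and Gale duality \cite{EP} appears in work of Kapranov \cite{Kapranov} and of Berget and Fink \cite{BF}, and our rank stratification in Section~\ref{sec:segre} is the familiar one for varieties of complexes \cite{DS}. The counterpart in $\PP^3$ of the case analysis in Section~\ref{sec:8} is the classification of critical configurations \cite{HK,Bratelund}.

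\subsection*{Summary of results and organization of the paper}
Section~\ref{sec:tools} collects standard tools. Section~\ref{sec:any} treats an arbitrary irreducible nondegenerate $X$ of dimension $d$. With $c=N+2-k$ and $k\ge3$, we prove that $R_k(X)$ has codimension $\min(c,d)$ and is irreducible if and only if $c<d$ (Theorem~\ref{thm:any}). In Section~\ref{sec:segre} we find the irreducible components of $R_k$ for all $m,n,k$ (Theorem~\ref{thm:components}), and its vanishing ideal for $k\ge(m-1)(n-1)+2$ (Theorem~\ref{thm:ideal}).

We then return to $\PP^2\times\PP^2$ and make no assumption on the pairs. In Section~\ref{sec:8} we show that $R_8$ is the closure of the Cremona configurations and list its members (Theorem~\ref{thm:8}). In Section~\ref{sec:7} we show that $Z_7$ drops rank exactly when the pairs lie on a connected curve of degree at most five, or of degree six and positive arithmetic genus (Theorem~\ref{thm:7}). The criterion by isomorphic cubics holds as soon as neither image has six points on a conic. Finally, the $14$ polynomials of \cite{CTV} and the maximal minors together generate the prime ideal of $R_7$ (Theorem~\ref{thm:14}). Section~\ref{sec:conclusion} states what remains open.

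\section{Background and Tools}\label{sec:tools}

\subsection{Degeneracy loci}
Let $\cP$ be an irreducible variety, $E$ a vector bundle of rank $k$ on $\cP$, and $V$ a vector space of dimension $k+c-1$, where $c\ge1$. A map $E\to V\otimes\OO_\cP$ is given locally by a matrix $Z$ with $k$ rows in $V$. Let $D\subset\cP$ be the scheme defined by the maximal minors of $Z$. The following facts are standard; see \cite[\S18.5 and \S A2.6]{Eisenbud} and \cite[Lecture 14]{Harris}.

\begin{lem}\label{lem:det}\leavevmode
\begin{enumerate}
\item Every irreducible component of $D$ has codimension at most $c$.
\item Suppose that $\cP$ is Cohen--Macaulay and that every component of $D$ has codimension $c$. Then $D$ is Cohen--Macaulay, so it is reduced if it is generically reduced. Its ideal sheaf has the Eagon--Northcott resolution
\[
0\to K_{c-1}\to\dots\to K_0\to\mathcal I_D\to0,\qquad
K_p=\textstyle\bigwedge^{k+p}V^*\otimes\operatorname{Sym}^pE\otimes\det E,
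\]
in which $K_0\to\mathcal I_D$ is given by the maximal minors.
\item Let $P$ be a smooth point of $\cP$ at which $Z$ has rank $k-1$, and let $\lambda^\top Z=0$ with $\lambda\ne0$. The Zariski tangent space of $D$ at $P$ is the kernel of the map $T_P\cP\to V/\row(Z)$, $\dot P\mapsto\lambda^\top\dot Z$.
\end{enumerate}
\end{lem}

For $X\subset\PP^N$, we give $R_k(X)$ the scheme structure defined by the maximal minors of the $k\times(N+1)$ matrix of coordinates. Its expected codimension is
\[
c:=N+2-k.
\]

\subsection{Linear spans}
A variety in $\PP^N$ is \emph{nondegenerate} if it lies in no hyperplane.

\begin{lem}\label{lem:span}
Let $X\subset\PP^N$ be irreducible and nondegenerate of dimension $d\ge1$, and let $1\le j\le N$. The span of $j$ general points of $X$ meets $X$ in dimension $\max(0,d+j-1-N)$. If $j\ge N+1-d$, the rational map from $X^j$ to the Grassmannian that sends a tuple to its span is dominant.
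\end{lem}

\begin{proof}
A general hyperplane section of $X$ spans the hyperplane, and it is irreducible if $d\ge2$ \cite[Proposition 18.10]{Harris}. By induction, a general linear space of codimension at most $d$ is spanned by its intersection with $X$. This proves both claims for $j\ge N+1-d$. For smaller $j$, the span lies in the span of $N+1-d$ general points, which meets $X$ in a finite set.
\end{proof}

\begin{lem}\label{lem:curve}
Let $\Gamma\subset\PP^N$ be a reduced connected curve of degree $\delta$ and arithmetic genus $p_a$. Then $\Gamma$ spans a linear space of dimension at most $\delta$, and at most $\delta-1$ if $p_a\ge1$.
\end{lem}

\begin{proof}
Let $\omega$ be the dualizing sheaf. Riemann--Roch and duality give
\[
h^0(\OO_\Gamma(1))=\delta+1-h^0(\omega)+h^0(\omega(-1)),\qquad h^0(\omega)=p_a.
\]
Multiplication by a linear form that vanishes on no component embeds $H^0(\omega(-1))$ in $H^0(\omega)$. If $p_a\ge1$, then some section of the torsion-free sheaf $\omega$ is nonzero at some smooth point $q$. Taking the linear form to vanish at $q$ shows that the embedding is not onto.
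\end{proof}

\section{Arbitrary Varieties}\label{sec:any}

There are two obvious ways for $k$ points of $X$ to be dependent. Two of them may coincide, which has codimension $d$. Or all of them may lie on a general linear section of codimension $c$. The next theorem says that no kind of dependence has smaller codimension than both $c$ and $d$.

\begin{thm}\label{thm:any}
Let $X\subset\PP^N$ be an irreducible nondegenerate projective variety of dimension $d\ge1$. Let $3\le k\le N+1$ and $c=N+2-k$.
\begin{enumerate}
\item $R_k(X)$ has codimension $\min(c,d)$ in $X^k$.
\item $R_k(X)$ is irreducible if and only if $c<d$. In that case, for any dense open set $\mathcal U$ of linear spaces of codimension $c$ in $\PP^N$,
\[
R_k(X)=\overline{\textstyle\bigcup_{\Lambda\in\mathcal U}(X\cap\Lambda)^k}.
\]
\item If $c<d$ and $X$ is Cohen--Macaulay, then the scheme $R_k(X)$ is integral and Cohen--Macaulay.
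\end{enumerate}
\end{thm}

The proof rests on one inequality.

\begin{lem}\label{lem:key}
Let $F\subset R_k(X)$ be closed and irreducible. There is a set $J\subset\{1,\dots,k-1\}$ such that the projection $F\to X^J$ is dominant and
\[
\codim_{X^k}F\ge\min(d,\,N+1-|J|).
\]
\end{lem}

\begin{proof}
Let $F_i$ be the projection of $F$ to the first $i$ factors, with $F_0$ a point. Put
\[
\delta_i=d-(\dim F_i-\dim F_{i-1})\ge0,\qquad\text{so that}\qquad\codim F=\delta_1+\dots+\delta_k.
\]
Let $t$ be the least index such that $p_1,\dots,p_t$ are dependent for all $(p_1,\dots,p_k)\in F$. Set $J=\{i<t:\delta_i=0\}$ and $j=|J|$. For $i\in J$, the coordinates of $p_i$ have transcendence degree $d$ over those of $p_1,\dots,p_{i-1}$ in the function field of $F$. Hence $F\to X^J$ is dominant.

Take a general point $(p_1,\dots,p_{t-1})$ of $F_{t-1}$. Its members are independent; let $\Lambda$ be their span. The fiber of $F_t\to F_{t-1}$ over this point lies in $X\cap\Lambda$. The points $p_i$ with $i\in J$ are general points of $X$, and their span has codimension $t-1-j$ in $\Lambda$. A hyperplane lowers the dimension of a projective set by at most one, so Lemma~\ref{lem:span} gives
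\[
d-\delta_t\le\dim(X\cap\Lambda)\le\max(0,d+j-1-N)+(t-1-j).
\]
For $j=0$ the last inequality holds simply because $\dim\Lambda=t-2$. Each of the $t-1-j$ indices $i<t$ outside $J$ has $\delta_i\ge1$. Therefore
\[
\codim F\ge\delta_t+(t-1-j)\ge\min(d,\,N+1-j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Since $|J|\le k-1$, Lemmas~\ref{lem:det}(1) and~\ref{lem:key} show that every component $F$ of $R_k(X)$ satisfies
\[
\min(c,d)\le\codim F\le c.
\]
The diagonals $\{p_i=p_j\}$ lie in $R_k(X)$ and have codimension $d$. This proves (1). If $c\ge d$, these $\binom k2\ge3$ diagonals are components, so $R_k(X)$ is reducible.

Now let $c<d$. For a component $F$, Lemma~\ref{lem:key} gives $c\ge\min(d,N+1-|J|)$, which forces $|J|=k-1$. So every component dominates $X^{k-1}$. Over an independent tuple with span $\Lambda$, the scheme-theoretic fiber of $R_k(X)\to X^{k-1}$ is $X\cap\Lambda$, because the maximal minors become linear forms in $p_k$ that define $\Lambda$. For a general tuple, $\Lambda$ is a general linear space of codimension $c$ by Lemma~\ref{lem:span}. As $c<d$, Bertini's theorem shows that $X\cap\Lambda$ is integral. Hence $R_k(X)$ has exactly one component and is generically reduced.

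The union in (2) lies in $R_k(X)$ and contains all fibers over a dense open subset of $X^{k-1}$, so it is dense. Finally, (3) follows from Lemma~\ref{lem:det}(2).
\end{proof}

\begin{ex}
The theorem applies to face-splitting products with any number of factors. For $k\ge3$ points of $\PP^{n_1-1}\times\dots\times\PP^{n_q-1}$ with $k\le\prod n_j$, the rank-drop locus is irreducible exactly when $k\ge\prod n_j-\sum(n_j-1)+2$.

For instance, take $k=14$ in $\PP^3\times\PP^3$, so that $c=3$. Three general bilinear forms cut out the graph of a cubo-cubic Cremona transformation. So $Z_{14}$ drops rank if and only if the pairs are a limit of pairs related by such a transformation.
\end{ex}

\section{$\PP^{m-1}\times\PP^{n-1}$}\label{sec:segre}

In this section $A=\CC^m$, $B=\CC^n$ and $\cP=(\PP A\times\PP B)^k$, with $m,n,k$ as in Problem~\ref{prob:segre}. Thus $d=m+n-2$ and $c=mn+1-k$. We write $Z=Z_k$ and $[k]=\{1,\dots,k\}$. For $S\subset[k]$, let $\bX_S$ and $\bY_S$ be the matrices with columns $x_i$ and $y_i$, $i\in S$, and let $A_S\subset A$ and $B_S\subset B$ be their column spaces. A \emph{relation} is a nonzero vector $\lambda$ with $\sum\lambda_i\,x_i\otimes y_i=0$.

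\subsection{The irreducible components}

\begin{defn}
Let $1\le r\le m$, $1\le s\le n$, and let $S\subset[k]$ with $|S|\ge r+s$. We write $G(S;r,s)\subset\cP$ for the closure of the set of configurations that have $\dim A_S=r$, $\dim B_S=s$, and a relation whose support is $S$.
\end{defn}

When $|S|=r+s$, this condition says that $(x_i)_{i\in S}$ and $(y_i)_{i\in S}$ are Gale dual configurations in their spans \cite{EP}.

\begin{thm}\label{thm:components}
The irreducible components of $R_k$ are the following pairwise distinct varieties.
\begin{enumerate}
\item The varieties $G(S;r,s)$ with $|S|=r+s$ and $(m-r)(n-s)\ge k-r-s$. Their codimension is $ms+nr-rs-r-s+1$.
\item If $k>m+n$, the variety $G([k];m,n)$. Its codimension is $c$.
\end{enumerate}
At a general point of each component, $Z$ has rank $k-1$ and the scheme $R_k$ is smooth.
\end{thm}

We will use the following consequence of Lemma~\ref{lem:det}(3). If $Z$ has rank $k-1$ at $P$ and its relation has support $S$, then
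\begin{equation}\label{eq:tangent}
\codim T_PR_k=\dim\big(\row(Z)+A_S\otimes B+A\otimes B_S\big)-(k-1).
\end{equation}

\begin{proof}
\emph{Step 1: the candidates.}
Suppose that a relation has support $S$, and put $t=|S|$. After rescaling the $y_i$, the relation reads $\bX_S\bY_S^\top=0$. So the row spaces $K$ of $\bX_S$ and $K'$ of $\bY_S$ are orthogonal in $\CC^t$, and their dimensions satisfy $r+s\le t$. Hence $R_k$ is the union of the sets $G(S;r,s)$. Each is irreducible, being parametrized by the choice of $K$, then of $K'\subset K^\perp$, then of matrices with these row spaces and no zero column, and finally of the remaining pairs.

If $r<m$ and $r+s<t$, choose $a\in A\setminus A_S$ and $w\in K'^\perp\setminus K$. Replacing $\bX_S$ by $\bX_S+\varepsilon aw^\top$ shows that $G(S;r,s)\subset G(S;r+1,s)$. The same holds with the roles of $r$ and $s$ exchanged.

If $(r,s)=(m,n)$, then $\bX_S$ has full row rank, so we can solve $\bX_S\bY'^\top=-\sum_{j\notin S}x_jy_j^\top$ for $\bY'$. Replacing $\bY_S$ by $\bY_S+\varepsilon\bY'$ produces a relation with coefficients $1$ on $S$ and $\varepsilon$ off $S$. Thus $G(S;m,n)\subset G([k];m,n)$.

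It follows that every component is either some $G(S;r,s)$ with $|S|=r+s$, or $G([k];m,n)$ with $k>m+n$.

\emph{Step 2: the case $t=r+s$.}
Here $K'=K^\perp$. For general $K$, the rows indexed by $S$ have only one relation up to scale. Indeed, if $\bX_S\Delta\bY_S^\top=0$ with $\Delta$ diagonal, then $\Delta K\subset K$. So $K$ is the direct sum of its intersections with the eigenspaces of $\Delta$. Since $0<r<t$ and all Pl\"ucker coordinates of $K$ are nonzero, $\Delta$ is scalar.

The pairs $(\bX_S,\bY_S)$ depend on $rs+mr+ns$ parameters. By what we just showed, the column rescalings that preserve $\bX_S\bY_S^\top=0$ form a group of dimension $t+1$ at a general point. Therefore
\begin{equation}\label{eq:codim}
\begin{split}
\codim G(S;r,s)&=t(m+n-2)-(rs+mr+ns-t-1)\\
&=mn-(m-r)(n-s)-t+1.
\end{split}
\end{equation}
This is the number stated in (1). If $(m-r)(n-s)<k-t$, it exceeds $c$, and $G(S;r,s)$ is not a component by Lemma~\ref{lem:det}(1).

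Suppose instead that $(m-r)(n-s)\ge k-t$, and let $P$ be a general point of $G(S;r,s)$. The $k-t$ rows outside $S$ have independent images in $A/A_S\otimes B/B_S$. So $Z$ has rank $k-1$, and \eqref{eq:tangent} gives
\[
\codim T_PR_k=mn-(m-r)(n-s)+(k-t)-(k-1).
\]
This agrees with \eqref{eq:codim}. Hence $R_k$ is smooth at $P$ and $G(S;r,s)$ is a component. The unique relation at $P$ determines $S$, $r$ and $s$, so these components are distinct.

\emph{Step 3: the case $k>m+n$.}
Let $P$ be a general point of $G(S;m,n)$ with $|S|=m+n$. The rows in $S$ have one relation, the other pairs are general, and $k\le mn$. So $Z$ has rank $k-1$ at $P$, and \eqref{eq:tangent} gives $\codim T_PR_k=c$. By Lemma~\ref{lem:det}(1), $R_k$ is smooth of codimension $c$ at $P$.

If $P$ lay on a component $G(S';r,s)$ from (1), the rows in $S'$ would be dependent at $P$. This would force $S'\supset S$, hence $(r,s)=(m,n)$, and the inequality in (1) would read $0\ge k-m-n$, which is false. So the component through $P$ is $G([k];m,n)$, and it is not among those in (1). Smoothness and the condition $\rank Z=k-1$ are open on $R_k$, so they hold at its general point.
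\end{proof}

\begin{ex}
For $m=n=3$ and $k=2,\dots,9$, the number of components is
\[
1,\quad5,\quad17,\quad37,\quad16,\quad1,\quad1,\quad1.
\]
For $k\le4$ this agrees with the computer decompositions in \cite[\S4]{CAET}. For $k=6$ the components are the $15$ loci of a repeated pair and the locus of Gale dual sextuples.
\end{ex}

\subsection{The vanishing ideal}
By Theorem~\ref{thm:any}, $R_k$ has the expected codimension exactly when $c\le m+n-2$, that is, when $k\ge(m-1)(n-1)+2$. We now find its equations in this whole range. The \emph{vanishing ideal} of $R_k$ is the ideal generated by all forms that are homogeneous in each $x_i$ and each $y_i$ and vanish on $R_k$.

For $T\subset[k]$, let $Z^{x,T}$ be obtained from $Z$ by replacing row $i$, for each $i\in T$, by the $m$ rows $e_1^\top\otimes y_i^\top,\dots,e_m^\top\otimes y_i^\top$. This matrix does not involve the points $x_i$ with $i\in T$. Define $Z^{y,T}$ symmetrically. For $T=\emptyset$ both are equal to $Z$.

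\begin{thm}\label{thm:ideal}
Let $(m-1)(n-1)+2\le k\le mn$. Then the scheme $R_k$ is reduced and Cohen--Macaulay. Its vanishing ideal is generated by the maximal minors of those matrices $Z^{x,T}$ and $Z^{y,T}$ that have at most $mn$ rows. This ideal is prime if and only if $k\ge(m-1)(n-1)+3$.
\end{thm}

The first and last claims follow from Theorems~\ref{thm:any} and~\ref{thm:components} and Lemma~\ref{lem:det}(2). For the generators, fix $T$ and put
\[
Z'=Z^{x,T},\qquad k'=k+(m-1)|T|,\qquad c'=mn+1-k'=c-(m-1)|T|.
\]
Let $\pi:\cP\to\cP'$ forget the points $x_i$ with $i\in T$, and let $R'\subset\cP'$ be the locus where the $k'$ rows of $Z'$ are dependent. A dependence among these rows has the form
\begin{equation}\label{eq:relation}
\sum_{i\in T}u_i\otimes y_i+\sum_{j\notin T}\lambda_j\,x_j\otimes y_j=0,\qquad u_i\in A.
\end{equation}
Choosing $x_i$ with $u_i\in\CC x_i$ shows that $R'=\pi(R_k)$ as sets.

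\begin{lem}\label{lem:reduced}
If $k'\le mn$, the maximal minors of $Z'$ define $R'$ as a reduced scheme of pure codimension $c'$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:det}(1), each component of $R'$ has dimension at least $\dim\cP'-c'=\dim\cP-c=\dim R_k$. So it has exactly this dimension, and it is the image of a component $F$ of $R_k$ on which $\pi$ is generically finite. By Lemma~\ref{lem:det}(2), it suffices to show that the scheme $R'$ is smooth at $\pi(P)$ for a general $P\in F$.

The point $P$ is isolated in its fiber of $\pi|_{R_k}$. By Theorem~\ref{thm:components}, $R_k$ is smooth at $P$ and there is a unique relation $\lambda$ up to scale. Let $S$ be its support. Then $T\subset S$, since for $i\in T\setminus S$ we could move $x_i$ within the fiber. So $\lambda$ gives a solution of \eqref{eq:relation} in which all $u_i=\lambda_ix_i$ are nonzero.

A nearby solution of \eqref{eq:relation} defines a nearby point of the fiber, which must be $P$. That solution is therefore a relation of $Z$, hence a multiple of $\lambda$. Thus $Z'$ has rank $k'-1$ at $\pi(P)$.

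Now apply Lemma~\ref{lem:det}(3) to $Z'$. The space $\row(Z')$ contains $\row(Z)$ and $A\otimes y_i$ for $i\in T$. The derivatives of \eqref{eq:relation} supply $x_i\otimes B$ for $i\in S$ and $A\otimes y_j$ for $j\in S\setminus T$. Together these contain $\row(Z)+A_S\otimes B+A\otimes B_S$. By \eqref{eq:tangent} this is all of $A\otimes B$, because $R_k$ is smooth of codimension $c$ at $P$. So the tangent space of $R'$ has codimension $mn-(k'-1)=c'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
The listed minors vanish on $R_k$ because $R'=\pi(R_k)$. Conversely, let $h\ne0$ vanish on $R_k$, with degree $a_i$ in $x_i$ and $b_i$ in $y_i$. Put $T=\{i:a_i=0\}$. Exchanging the two factors if necessary, we may assume that either $T\ne\emptyset$, or $T=\emptyset$ and all $b_i\ge1$.

The form $h$ is defined on $\cP'$ and vanishes on $R'$. Hence $k'\le mn$, as otherwise $R'=\cP'$. By Lemma~\ref{lem:reduced}, $h\in H^0(\mathcal I_{R'}(a,b))$, and $\mathcal I_{R'}$ is resolved by the Eagon--Northcott complex $K_\bullet$ of $Z'$. We claim that
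\begin{equation}\label{eq:vanish}
H^p(\cP',K_p(a,b))=0\qquad\text{for }1\le p\le c'-1.
\end{equation}
Granting this, $H^0(K_0(a,b))\to H^0(\mathcal I_{R'}(a,b))$ is onto. This says that $h$ lies in the ideal generated by the maximal minors of $Z'$.

The bundle $K_p(a,b)$ is a direct sum of line bundles. Each summand is described by integers $\mu_i\ge0$ with $\sum\mu_i=p$. For $j\notin T$ it has degree $a_j-1-\mu_j$ in $x_j$ and $b_j-1-\mu_j$ in $y_j$. For $i\in T$ it has degree $b_i-m-\mu_i$ in $y_i$. Suppose that such a summand has $H^p\ne0$. By the K\"unneth formula,
\[
p=\alpha(m-1)+\beta(n-1),
\]
where $\alpha$ counts the factors $\PP A$ on which the degree is at most $-m$, and $\beta$ counts the factors $\PP B$ on which it is at most $-n$. On the other hand,
\[
1\le p\le c'-1\le m+n-3-(m-1)|T|.
\]
So exactly one of $\alpha,\beta$ is positive.

If $\alpha>0$, each of the $\alpha$ factors has $\mu_j\ge a_j+m-1\ge m$. Then $p\ge\alpha m>\alpha(m-1)=p$, which is absurd. If $\beta>0$, then $p\ge n-1$, and the upper bound on $p$ forces $T=\emptyset$. So all $b_j\ge1$, and the same argument gives $p\ge\beta n>p$. This proves \eqref{eq:vanish}.
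\end{proof}

\section{$k=8$}\label{sec:8}

From now on $m=n=3$, and the two planes are $\PP^2_x$ and $\PP^2_y$. We identify the nullspace of $Z_k$ with the space of $3\times3$ matrices $M$ such that $y_i^\top Mx_i=0$ for all $i$. A \emph{pencil} or a \emph{net} is a space of such matrices of dimension two or three.

A \emph{quadratic Cremona transformation} is a birational map $\PP^2_x\dashrightarrow\PP^2_y$ given by three quadrics without a common factor. Its base scheme has length three \cite[Chapter 7]{Dolgachev}, and it is \emph{non-degenerate} if this scheme consists of three distinct points. By its \emph{graph} we mean the closure of the graph in $\PP^2_x\times\PP^2_y$.

\begin{thm}\label{thm:8}
For arbitrary point pairs $(x_i,y_i)_{i=1}^8$, the following are equivalent.
\begin{enumerate}
\item $Z_8$ is rank deficient.
\item The configuration is in the closure of the set of configurations with $f(x_i)=y_i$ for some non-degenerate quadratic Cremona transformation $f$.
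\item After possibly exchanging the two planes, one of the following holds.
\begin{enumerate}
\item All pairs lie on the graph of a quadratic Cremona transformation.
\item There are a homography $H$ and a line $L\subset\PP^2_x$ such that, for each $i$, either $y_i=Hx_i$ or $(x_i,y_i)\in L\times H(L)$.
\item There are a point $e\in\PP^2_x$ and an isomorphism $\phi$ from the pencil of lines through $e$ onto a smooth conic in $\PP^2_y$ such that, for each $i$, either $x_i=e$ or $y_i=\phi(\overline{ex_i})$.
\item There are a line $L\subset\PP^2_x$ and a point $e'\in\PP^2_y$ such that, for each $i$, either $x_i\in L$ or $y_i=e'$.
\item There are lines $L\subset\PP^2_x$ and $L'\subset\PP^2_y$ such that, for each $i$, either $x_i\in L$ or $y_i\in L'$. In addition, either $x_i$ and $y_i$ always lie on corresponding lines of a fixed projectivity between two pencils of lines, or $y_i$ always lies on the line $\tau(x_i)$ for a fixed correlation $\tau:\PP^2_x\to(\PP^2_y)^*$.
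\end{enumerate}
\end{enumerate}
The nine maximal minors of $Z_8$ generate the prime ideal of $R_8$.
\end{thm}

Since $Z_8$ drops rank exactly when its nullspace contains a pencil, the list in (3) is a geometric reading of Kronecker's classification of pencils. For a pencil or net $\ell$, let $W_\ell\subset\PP^2_x\times\PP^2_y$ be the scheme defined by the forms $y^\top Mx$ with $M\in\ell$. For general pencils, the first part of the next lemma is \cite[\S3.1]{CTV}.

\begin{lem}\label{lem:pencil}
Let $\ell$ be a pencil that contains no matrix of rank one.
\begin{enumerate}
\item If $\ell$ contains an invertible matrix, then $W_\ell$ is, as a set, the graph of a quadratic Cremona transformation. Its base points are the right null vectors of the singular members of $\ell$.
\item Otherwise, after changing coordinates and possibly exchanging the planes, $\ell$ is spanned by the two forms in one of the following lines, where $x=(\xi_1:\xi_2:\xi_3)$ and $y=(\eta_1:\eta_2:\eta_3)$:
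\begin{align}
&\xi_1\eta_3-\xi_3\eta_1,\qquad\xi_2\eta_3-\xi_3\eta_2;\label{eq:skew}\\
&\xi_1\eta_2-\xi_2\eta_1,\qquad\xi_1\eta_3-\xi_2\eta_2.\label{eq:conic}
\end{align}
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $M_1,M_2$ be a basis and put $f(x)=M_1x\times M_2x$. This vanishes exactly when $x$ is a null vector of a member of $\ell$. There are at most three singular members up to scale, each of rank two. So $f$ has finitely many base points, and its coordinates have no common factor. Away from the base points, $W_\ell$ is the graph of $f$. Over a base point its fiber is a line, because $M_1x$ and $M_2x$ are not both zero. Every component of $W_\ell$ has dimension at least two, so $W_\ell$ is the closure of the graph. By symmetry it is also a graph over $\PP^2_y$, so $f$ is birational.

(2) By Kronecker's theorem \cite[Chapter XII]{Gantmacher}, a pencil is equivalent to a direct sum of a regular pencil and of standard blocks of sizes $p\times(p+1)$ and $(q+1)\times q$, with $p,q\ge0$. Here all nonzero members have rank two. So there is no regular part, there is one block of each kind, and $p+q=2$. The case $p=q=1$ is \eqref{eq:skew}. The other two cases are \eqref{eq:conic} and its transpose.
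\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:8}]
(1)$\Rightarrow$(3). Choose a pencil $\ell$ in the nullspace. Suppose first that it has no member of rank one. Lemma~\ref{lem:pencil}(1) gives (a). The zero set of \eqref{eq:skew} is the union of the diagonal and $\{\xi_3=\eta_3=0\}$, which gives (b). The zero set of \eqref{eq:conic} consists of the pairs with $x=(0:0:1)$ or $y=(\xi_1^2:\xi_1\xi_2:\xi_2^2)$, which gives (c).

If all nonzero members of $\ell$ have rank one, the corresponding forms share a linear factor, which gives (d). In the remaining case $\ell$ has a member of rank one and a member of rank two or three. In suitable coordinates the latter is $\xi_1\eta_2-\xi_2\eta_1$ or $\sum\xi_j\eta_j$, which gives (e).

(3)$\Rightarrow$(1). In cases (b)--(e) we have just written down two independent bilinear forms that vanish on all pairs. In case (a), let $f=(f_1:f_2:f_3)$. The nine cubics $\xi_jf_l$ vanish on the base scheme, which imposes three independent conditions on cubics. So they span a space of dimension at most seven, and again two independent bilinear forms vanish on the graph.

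(1)$\Leftrightarrow$(2). The set $R_8$ is closed and contains the configurations in (a), so (2) implies (1). A general pencil has three singular members, of rank two and with distinct null vectors. By Lemma~\ref{lem:pencil}(1) it defines the graph $W$ of a non-degenerate $f$. The tuples with $f(x_i)=y_i$ are dense in $W^8$. So (1) implies (2) by Theorem~\ref{thm:any}(2), applied with $c=2$ and $d=4$.

The last claim is Theorem~\ref{thm:ideal}, since $Z^{x,T}$ and $Z^{y,T}$ have more than nine rows when $T\ne\emptyset$.
\end{proof}

In particular, the Cremona criterion holds under an explicit hypothesis. Here and below a conic may be singular, and ``six of the $x_i$'' refers to six distinct indices. If no six of the $x_i$ lie on a conic, then the $x_i$ are distinct and no four of them are collinear.

\begin{cor}\label{cor:8}
Suppose that no six of the $x_i$ and no six of the $y_i$ lie on a conic, and that no five of the pairs are related by a homography. Then $Z_8$ is rank deficient if and only if all pairs lie on the graph of a quadratic Cremona transformation.
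\end{cor}

\begin{proof}
In case (b) at most three $x_i$ lie on $L$, so five pairs are related by $H$. In case (c) seven $y_i$ lie on a conic. In cases (d) and (e) one of the planes contains four collinear points. Only (a) remains.
\end{proof}

\section{$k=7$}\label{sec:7}

Degrees of curves in $\PP^2_x\times\PP^2_y$ are taken in the Segre embedding. For example, the graph of an isomorphism of reduced plane cubics is a reduced connected curve of degree six and arithmetic genus one.

\begin{thm}\label{thm:7}
For arbitrary point pairs $(x_i,y_i)_{i=1}^7$, the following are equivalent.
\begin{enumerate}
\item $Z_7$ is rank deficient.
\item The configuration is in the closure of the set of configurations in which $x_i\mapsto y_i$ under an isomorphism of smooth plane cubics.
\item The pairs lie on a reduced connected curve $\Gamma\subset\PP^2_x\times\PP^2_y$ that has degree at most five, or has degree six and arithmetic genus at least one.
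\end{enumerate}
If no six of the $x_i$ and no six of the $y_i$ lie on a conic, these are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item There is an isomorphism of reduced plane cubics that sends $x_i\mapsto y_i$ for all $i$.
\end{enumerate}
\end{thm}

The equivalence of (1) and (2) confirms the suspicion in \cite[Remark 4.14]{CTV}, and does so for every rank-deficient configuration.

\subsection{Nets and curves}
The following lemma is a variant of \cite[Lemma 4.3]{CTV}.

\begin{lem}\label{lem:net}
Let $\mathcal N$ be a net in which no pencil has a common right null vector or a common left null vector. Then $W_{\mathcal N}$ is the graph of an isomorphism between two plane cubics, or the graph of a homography.
\end{lem}

\begin{proof}
Let $M_1,M_2,M_3$ be a basis. By hypothesis the matrix $(M_1x\ M_2x\ M_3x)$ has rank at least two for every $x$. Locally on $\PP^2_x$ it is therefore equivalent to $\operatorname{diag}(1,1,g)$, where $g$ is its determinant. So $W_{\mathcal N}$ projects isomorphically onto the scheme $\{g=0\}$, which is a cubic curve or all of $\PP^2_x$. The same holds for the projection to $\PP^2_y$. Comparing dimensions, either both images are cubics or both are planes.
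\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:7}]
(3)$\Rightarrow$(1). By Lemma~\ref{lem:curve}, $\Gamma$ spans at most a $\PP^5$. Hence $\rank Z_7\le6$. This also shows that each of (2) and (4) implies (1), as $R_7$ is closed.

(1)$\Rightarrow$(2). Let $\mathcal N$ be a general net. By Bertini's theorem, $W_{\mathcal N}$ is a smooth connected curve and the determinant is an irreducible cubic form on $\mathcal N$. So $\mathcal N$ contains no pencil of singular matrices. By Lemma~\ref{lem:net}, $W_{\mathcal N}$ is the graph of an isomorphism of smooth cubics. Now apply Theorem~\ref{thm:any}(2) with $c=3$ and $d=4$.

(2)$\Rightarrow$(3). Graphs of isomorphisms of smooth cubics have Hilbert polynomial $6t$. Let $\mathcal H$ be the closure of the set of these graphs in the Hilbert scheme of $\PP^2_x\times\PP^2_y$. Since $\mathcal H$ is projective, the seven-tuples that lie on some member of $\mathcal H$ form a closed set. So our pairs lie on some $\Gamma_0\in\mathcal H$. As a flat limit of connected curves, $\Gamma_0$ is connected \cite[Exercise III.11.4]{Hartshorne}. Hence $\Gamma=(\Gamma_0)_{\mathrm{red}}$ is a reduced connected curve of degree at most six. If its degree is six, the kernel of $\OO_{\Gamma_0}\to\OO_\Gamma$ has finite length. Then $\chi(\OO_\Gamma)\le\chi(\OO_{\Gamma_0})=0$, that is, $p_a(\Gamma)\ge1$.

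(1)$\Rightarrow$(4), under the hypothesis on conics. Choose a net $\mathcal N$ in the nullspace. It has no member of rank one, since such a member would put four of the $x_i$ or four of the $y_i$ on a line. Suppose that a pencil in $\mathcal N$ has a common null vector. The pencil \eqref{eq:skew} has none, so by Lemma~\ref{lem:pencil} this pencil is \eqref{eq:conic}, up to exchanging the planes. At most one $x_i$ equals $(0:0:1)$, so six of the $y_i$ lie on a conic, a contradiction.

Thus Lemma~\ref{lem:net} applies. If it yields a homography, restrict that homography to any cubic through the seven $x_i$. In both cases we obtain an isomorphism of cubics with $x_i\mapsto y_i$. The cubics are reduced, because a non-reduced cubic is supported on a conic.
\end{proof}

\begin{ex}
The hypothesis on conics cannot be dropped. Take $x_i=(t_i^3:t_i^2:1)$ and $y_i=(t_i^2:t_i:1)$ for seven distinct numbers $t_i$. The pairs lie on a rational curve of degree five, so $Z_7$ drops rank. Any cubic through the $y_i$ has their conic as a component. An isomorphism as in (4) would therefore place all the $x_i$ on one component of a reducible cubic. This is impossible by B\'ezout's theorem, as the $x_i$ are seven points of an irreducible cubic.
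\end{ex}

\subsection{The fourteen equations}
Using Coble's covariants, \cite[Definition 4.7]{CTV} introduces $14$ nonzero polynomials $g_x^{\hat i}(x_i)$ and $g_y^{\hat i}(y_i)$. The polynomial $g_y^{\hat i}(y_i)$ has degree zero in $x_i$, three in $y_i$, and one in each of the other twelve points; $g_x^{\hat i}(x_i)$ is its mirror image. They vanish on $R_7$ \cite[Lemma 4.15]{CTV}, but they also vanish at some configurations of full rank \cite[Examples 4.16 and 4.17]{CTV}.

\begin{thm}\label{thm:14}\leavevmode
\begin{enumerate}
\item The prime ideal of $R_7$ is generated by the $36$ maximal minors of $Z_7$ and the $14$ polynomials $g_x^{\hat i}(x_i)$, $g_y^{\hat i}(y_i)$. Up to nonzero constants, the latter are the $9\times9$ determinants $\det Z^{y,\{i\}}$ and $\det Z^{x,\{i\}}$.
\item Suppose that the seven $x_i$ do not all lie on a conic, or that the seven $y_i$ do not. Then $Z_7$ is rank deficient if and only if the $14$ polynomials vanish.
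\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem~\ref{thm:ideal}, the ideal is prime and is generated by the maximal minors of $Z_7$ and the $14$ determinants. Among these generators, only $\det Z^{x,\{i\}}$ has degree zero in $x_i$. So it divides $g_y^{\hat i}(y_i)$, and the two have the same multidegree. The other seven cases are symmetric.

(2) Suppose that the $14$ determinants vanish and that $Z_7$ has rank seven. Its nullspace is then a pencil $\ell$, with basis $M_1,M_2$. The equation $\det Z^{y,\{i\}}=0$ gives a matrix $M\ne0$ with $Mx_i=0$ and $y_j^\top Mx_j=0$ for $j\ne i$. This $M$ lies in $\ell$. So each $x_i$ is a right null vector of a nonzero member of $\ell$. Likewise each $y_i$ is a left null vector of one.

The three quadrics $M_1x\times M_2x$ thus vanish at every $x_i$. Assume that they are identically zero. If $M_1$ had rank at least two, the coordinates of $M_1x$ would have no common factor, and $M_2$ would be a multiple of $M_1$. So $M_1$, and likewise $M_2$, has rank one, and the two have the same image $\CC v$. Then every $y_i$ lies on the line $y^\top v=0$, so $\rank Z_7\le6$, a contradiction.

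Hence the $x_i$ lie on a conic. By symmetry so do the $y_i$, contrary to the hypothesis.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The change of behavior between $k=6$ and $k=7$ found in \cite{CAET,CTV} is the case $X=\PP^2\times\PP^2$ of a threshold that holds for every irreducible nondegenerate variety. Once $k\ge N+3-\dim X$, every dependent tuple is a limit of tuples on general linear sections. For two projective spaces of any dimensions, Theorem~\ref{thm:components} also gives all components below this threshold.

One algebraic question remains. For $k\le(m-1)(n-1)+1$ we have shown that the maximal minors of $Z_k$ define a generically reduced scheme. We have not decided whether this scheme can have embedded components, and we do not give generators of the vanishing ideal in that range.

\end{document}
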